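\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Symplectic foliations remember their regularity]{Transversely symplectic foliations remember their regularity}
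\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every even codimension, the map from the classifying space of real analytic transversely symplectic foliations to the smooth one is not a homology equivalence. In each non-analytic Gevrey class we find such a foliation on a closed manifold which is not cobordant, within that class, to an analytic one. The proof combines Goldman's symplectic form with a quantitative Sard theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Hilbert's fifth problem leads to the question of when a system of transformations can be made real analytic. Under a properness hypothesis the answer is always affirmative. This was proved by Illman for Lie group actions \cite{Il} and by Mart\'inez Torres for Lie groupoids, hence for proper foliations \cite{MT}. Without properness there is a familiar obstruction: a holonomy germ which is infinitely tangent to the identity, and different from it, is not analytic in any coordinates.

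That obstruction concerns one given foliation, and it may disappear when the foliation or the manifold is modified. One would like to know whether any obstruction survives all such modifications. Haefliger's classifying spaces \cite{Ha2} make the question precise:
\begin{quote}
Is the map from the analytic classifying space to the smooth one a homology equivalence?
\end{quote}
An affirmative answer means that every smooth Haefliger structure can be made analytic by a cobordism, also relative to an analytic boundary. In codimension one the two spaces have different fundamental groups, which reflects Haefliger's theorem that simply connected closed manifolds have no analytic codimension one foliations \cite{Ha1,Ha2}. This does not settle the homological question, which Kitano, Mitsumatsu and Morita record as open \cite{KMM1}. They have recently lifted the smooth classes of Thurston and Tsuboi to the analytic space \cite{KMM2}.

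The question makes sense for each transverse geometry. We answer it for transversely symplectic foliations, that is, for closed two-forms of constant rank. In codimension two these are the foliations with a transverse area form. Their smooth homology has been studied by means of characteristic classes \cite{Bo,KM1,KM2,Na}. We know of no earlier result which separates it from the analytic homology.

Fix an even integer $q\geq 2$. For $1\leq s<\infty$ let $\cG^s$ be the Gevrey class of exponent $s$, so that $\cG^1=C^\omega$, and put $\cG^\infty=C^\infty$. Let $\Gamma^s$ be the \'etale groupoid of germs of symplectomorphisms of class $\cG^s$ in dimension $q$. Homology has rational coefficients throughout.

\begin{theo}\label{thm:main}
For $1\leq s<t\leq\infty$ the natural map
\[\iota:H_{q+2}(B\Gamma^s)\longrightarrow H_{q+2}(B\Gamma^t)\]
is not an isomorphism. More precisely:
\begin{enumerate}[(i)]
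\item if $t<\infty$, its cokernel is uncountable;
\item if $t=\infty$, its kernel or its cokernel is uncountable.
\end{enumerate}
\end{theo}

The case $s=1$, $t=\infty$ is the negative answer to the question above. In geometric terms it reads as follows. Cobordisms are oriented, and they may carry arbitrary symplectic Haefliger structures, which need not be foliations.

\begin{corollary}\label{cor:smooth}
There is a compact manifold of dimension $q+2$ or $q+3$, with possibly empty boundary, carrying a smooth symplectic Haefliger structure of codimension $q$ which is analytic on the boundary and is not cobordant relative to the boundary to an analytic one.
\end{corollary}

For $t>1$ the class $\cG^t$ has partitions of unity. For finite $t$ the obstruction is nevertheless carried by a genuine foliation of a closed manifold.

\begin{corollary}\label{cor:gevrey}
Let $1<t<\infty$. There is a flat symplectic $q$-torus bundle of class $\cG^t$ over a closed surface such that no non-zero multiple of its horizontal foliation is $\cG^t$-cobordant to an analytic symplectic Haefliger structure.
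\end{corollary}

Let $T=\R^q/\Z^q$ carry its standard symplectic form $\varpi$, and let $G^s$ be the group of its $\cG^s$ symplectomorphisms homotopic to the identity. The proof also gives:

\begin{corollary}\label{cor:groups}
The inclusion of discrete groups $G^1\subset G^\infty$ does not induce an isomorphism on $H_2$.
\end{corollary}

Two things are left open. We do not decide which alternative holds in (ii), and we do not settle the question for foliations without transverse structure (see Remark \ref{rem:limits}).

The proof is modelled on Mumford's theorem that zero-cycles on a surface with a holomorphic two-form make up an infinite dimensional group \cite{Mu}. Our two-form is Goldman's \cite{Go}, defined on representations of surface groups in $G^s$ by the $L^2$ product of Hamiltonians. It vanishes on a family of cycles which are all homologous to a fixed one, provided that the homologies depend differentiably on the parameters.

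For Mumford that proviso comes from algebraic geometry. Here the homologies solve functional equations in infinitely many unknowns, and Sard's theorem is not available. We therefore work at a finite precision $e^{-N}$. At that precision a homology of class $\cG^s$ is described by $O(N^{sq})$ numbers subject to polynomial equations, and B\'ezout's theorem bounds the complexity of the solution set by $\exp(O(N^{sq}\log N))$. The Goldman form makes a Jacobian as small as $\exp(-cN^{sq+1})$. This gain is larger than the complexity, whichever homology is used, so the cycles in one homology class occupy very little volume. Theorem \ref{thm:size} concludes that no set of cycles of bounded metric entropy represents all classes, and this gives (i). For (ii) we show that bijectivity of $\iota$ would give representatives of bounded entropy to all short cycles which are $C^\infty$-close to the identity.

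Comparing function classes by their entropy goes back to Vitushkin and Kolmogorov \cite{KT,Vi}. The estimate of near-critical values through polynomial approximation is Yomdin's \cite{Yo}; Lerario, Rizzi and Tiberio \cite{LRT} made its dependence on the source dimension explicit. We need the target dimension to grow as well, and we prove the required version. The use of conjugacies to a translation to write diffeomorphisms as commutators is due to Herman, Thurston and Banyaga \cite{Ba,He,Thu}. The category argument in (ii) adapts Pettis' lemma \cite{Ke} to two-cycles.

Section \ref{sec:cycles} sets up chains and defines the size of a set of cycles. Section \ref{sec:family} constructs the family of cycles that we use. Section \ref{sec:size} proves Theorem \ref{thm:size}, and Section \ref{sec:proof} deduces Theorem \ref{thm:main} and the corollaries.

\section{Cycles on groupoids of germs}\label{sec:cycles}

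In this section we fix a chain model for $B\Gamma^s$ and a way of measuring sets of cycles.

\subsection{Gevrey maps}
Let $s<\infty$. A vector valued map $y$ on a closed cube has \emph{Gevrey constant} $L$ if $|\partial^\alpha y|\leq L^{|\alpha|+1}(\alpha!)^s$ for all multi-indices $\alpha$. A map is of class $\cG^s$ if it locally has a Gevrey constant. The class is stable under composition and inversion, with uniform control of the constants. Maps from small cubes in $T$ to $T$ are read through lifts to $\R^q$.

\begin{lemma}\label{lem:approx}
Let $Q$ be a closed $q$-cube. There are bounded linear operators $\Pi_d$, from continuous maps on $Q$ to polynomial maps of degree at most $d$ in each variable, such that every $y$ with Gevrey constant $L$ satisfies
\[\|y-\Pi_dy\|_{C^2(Q)}\leq C\exp(-c\,d^{1/s}).\]
For $\delta<1/2$ these maps $y$ can be covered by $\exp(C\log^{sq+1}(1/\delta))$ sets of uniform diameter at most $\delta$. The constants $C,c>0$ do not depend on $y$, $d$ or $\delta$.
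\end{lemma}

\begin{proof}
Take $Q=[-1,1]^q$ and let $\Pi_d$ truncate the Chebyshev expansion. Its coefficients are those of the Fourier series of $y(\cos\theta_1,\dots,\cos\theta_q)$, so they are $O(\exp(-c|k|^{1/s}))$. The $C^2$ norms of the Chebyshev polynomials grow polynomially, which gives the first claim. For the second, take $d$ of order $\log^s(1/\delta)$ and round the $O(d^q)$ coefficients to multiples of a small constant times $\delta d^{-q}$.
\end{proof}

We will also use the inequalities of Markov and Nikolskii: on a fixed cube, the $L^2$, $C^0$ and $C^2$ norms of a polynomial of degree $d\geq2$ agree up to a factor which is at most a fixed power of $d$.

\subsection{Chains}
Up to Morita equivalence we may take $T$ as the manifold of objects of $\Gamma^s$, and we do so. Strings of $p$ composable germs form a possibly non-Hausdorff manifold, \'etale over $T$. A \emph{$(p,j)$-simplex} $\sigma$ is a smooth map from $\Delta^j$ to this manifold. It has vertices $\sigma_0,\dots,\sigma_p:\Delta^j\to T$ and \emph{edges} $\sigma_{ab}:\Delta^j\to\Gamma^s$ for $a<b$, where $\sigma_{ab}$ consists of germs from $\sigma_a$ to $\sigma_b$. We write $|e|\subset T$ for the compact set of sources of an edge $e$.

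The $(p,j)$-simplices span a double complex over $\Q$ whose total complex computes $H_*(B\Gamma^s)$. Barycentric subdivision in $\Delta^j$ commutes with both differentials and preserves homology classes. By a \emph{cycle of $\Gamma^s$} we mean a cycle of total degree $q+2$.

Let $z_1,\dots,z_L$ be symplectic maps from open subsets of $T$ to $T$. A cycle is \emph{carried} by this list if every germ in every edge $\sigma_{a,a+1}$ of its simplices is a germ of some $z_i$. Subdivision preserves this property.

\begin{definition}
Let $s<\infty$. A set $\cC$ of cycles of $\Gamma^s$ has \emph{size at most $D$} if it is a countable union of pieces of the following kind. The cycles in a piece are carried by lists with the same length and the same domains, and for all small $\delta$ these lists can be covered by $\exp(D\log^{sq+1}(1/\delta))$ sets of uniform diameter at most $\delta$.
\end{definition}

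A bound on the size is preserved under countable unions, and under adding a fixed cycle to all members of $\cC$.

\begin{example}\label{ex:bounded}
Enumerate the cubes in $T$ with rational vertices and side less than $1/2$. Let $\cC^s_L$ consist of the cycles carried by at most $L$ maps, each defined on the interior of one of the first $L$ cubes and with Gevrey constant $L$. Every cycle of $\Gamma^s$ lies in some $\cC^s_L$. These sets are stable under rational multiples, and $\cC^s_L+\cC^s_{L'}\subset\cC^s_{L+L'}$. By Lemma \ref{lem:approx} each $\cC^s_L$ has finite size. For $s<t<\infty$, the same lemma shows that all the cycles of $\Gamma^s$ together form a set of cycles of $\Gamma^t$ of size at most $1$.
\end{example}

\subsection{Suspension}
We use the bar complex of $G^s$, with $\partial[a|b]=[a]+[b]-[ab]$. The \emph{entries} of $\xi=\sum n_i[a_i|b_i]$ are the maps $a_i$, $b_i$ and $a_ib_i$.

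Let $\tau$ be a smooth fundamental cycle of $T$. The singular chains of $T$ of degree greater than $q$, together with the $q$-cycles, resolve the trivial $G^s$-module $H_q(T)=\Q$. Hence, if $\xi$ is a two-cycle, the $(2,q)$-chain $\xi\otimes\tau$ can be completed by terms of bidegrees $(1,q+1)$ and $(0,q+2)$ to a cycle $\Sigma\xi$ carried by the entries of $\xi$. In $[a|b]\otimes\sigma$ the first arrow is the germ of $b$ along $\sigma$. We obtain a homomorphism
\[\Sigma:H_2(G^s)\to H_{q+2}(B\Gamma^s),\]
compatible with changes of $s$. Up to sign, it sends the class of a surface group representation to the class of the associated foliated torus bundle.

\section{A family of cycles with many parameters}\label{sec:family}

We now complete the chains $[f|k]$ to two-cycles, for a large family of pairs of symplectomorphisms.

\subsection{Conjugacy to a translation}
Let $R_\lambda$ denote translation by $\lambda$, and let $R$ be the translation by a Diophantine vector. Such vectors can be taken arbitrarily small. Put $T_r=\{z\in\C^q/\Z^q:\max|\mathrm{Im}\,z_i|<r\}$ and let $\|\cdot\|_r$ be the supremum norm on $T_r$. We use the classical local conjugacy theorem of Arnold, Moser and Herman--Sergeraert; see \cite{Ar,Mo} and \cite[Annexe]{He}.

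\begin{theorem}\label{thm:kam}
Consider the equation $aR=R_\lambda hRh^{-1}$, in which the unknowns are $\lambda\in T$ and a diffeomorphism $h$ homotopic to the identity.
\begin{enumerate}[(a)]
\item For $a$ in a $C^\infty$-neighbourhood of the identity it has a smooth solution which depends continuously on $a$.
\item There are $C,\beta>0$ such that, if $0<r\leq1$ and $a$ is real analytic with $\|a-\id\|_r\leq r^\beta/C$, it has an analytic solution with $\|h-\id\|_{r/2}\leq Cr^{-\beta}\|a-\id\|_r$.
\end{enumerate}
\end{theorem}

The mean displacement $\lambda(a)=\int_T(a-\id)\,\vol$ defines a continuous homomorphism $G^\infty\to T$, which vanishes on Hamiltonian flows. If $a\in G^\infty$ in Theorem \ref{thm:kam}, then $h^*\varpi$ is $R$-invariant, hence constant, hence equal to $\varpi$. Thus $h\in G^\infty$ and $\lambda=\lambda(a)$. When $\lambda(a)=0$ we have $aRh=hR$, and the chain
\begin{equation}\label{eq:c}
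c(a)=[a|R]+[aR|h]-[h|R]\qquad\text{satisfies}\qquad\partial c(a)=[a].
\end{equation}

\subsection{The parameter space}
Fix $s<\infty$ and $M\geq1$. Fix also $K\geq2$, with $K^{s-1}\geq100$ if $s>1$. Put
\[N_j=K^j,\qquad\eta_j=e^{-N_j},\qquad r_j=\frac{N_j^{1-s}}{100\,qM}.\]
Let $V_j$ be the space of real trigonometric polynomials with mean zero and frequencies in $[-MN_j^s,MN_j^s]^q$, with the $L^2$ norm. Let $B_j$ be the closed unit ball of $V_j\oplus V_j$. Our parameter space is the compact metrisable space
\[\cP=\prod_{j\geq j_0}B_j.\]

Write $X_u$ for the vector field with $\varpi(X_u,\cdot)=du$, write $\phi^\vartheta_u$ for its flow, and put $\phi_u=\phi^1_u$. If $u\in V_j\otimes\C$ has norm at most $4$, then on $T_{3r_j}$ the function $u$ and its derivatives of a given order are bounded by $e^{N_j/5}$ times a power of $N_j$. So for large $j$ the map $\phi_{\eta_ju}$ is holomorphic on $T_{5r_j/2}$, depends holomorphically on $u$, and is within $e^{-N_j/2}$ of the identity there in the $C^1$ norm.

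For $p=(u_j,v_j)_j\in\cP$ define
\[f_j=\phi_{\eta_ju_j}\circ\dots\circ\phi_{\eta_{j_0}u_{j_0}},\qquad g_j=\phi_{\eta_jv_j}\circ\dots\circ\phi_{\eta_{j_0}v_{j_0}},\qquad k_j=f_j^{-1}g_j.\]

\begin{proposition}\label{pro:family}
If $j_0$ is large, these sequences converge to maps $f,g,k\in G^s$ with zero mean displacement, which depend continuously on $p$ in the $C^\infty$ topology. For $a=f,g,k$ there is $h_a\in G^s$ with $aRh_a=h_aR$. As $j_0\to\infty$, all six maps tend to the identity in $C^\infty$, uniformly in $p$.
\end{proposition}

\begin{proof}
Suppose that $a_{j_0-1}=\id$ and $\|a_j-a_{j-1}\|_{r_j/4}\leq e^{-N_j/10}$ for all $j$. By Cauchy's estimates, on $T$ we have
\begin{equation}\label{eq:gevrey}
\sum_j|\partial^\alpha(a_j-a_{j-1})|\leq\alpha!\sum_je^{-N_j/10}\big(400\,qMN_j^{s-1}\big)^{|\alpha|}\leq L^{|\alpha|+1}(\alpha!)^s,
\end{equation}
with $L$ independent of the sequence. So the limit is of class $\cG^s$, and it tends to the identity in $C^\infty$ as $j_0\to\infty$. For large $j_0$ the derivative of $a_j$ is also close to the identity on $T_{r_j/8}$.

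By induction $f_j$ and $g_j$ are holomorphic on $T_{2r_j}$ with derivative within $1/100$ of the identity. Indeed, a real map with this property multiplies the width of a strip by at most $1.01$, so the next factor can be applied. It follows that each of the sequences $a_j=f_j,g_j,k_j$ satisfies $\|a_j-a_{j-1}\|_{r_j}\leq3e^{-N_j/2}$. This proves the claims about $f,g,k$.

If $s=1$ the strips do not shrink, and Theorem \ref{thm:kam}(b) applied to the limit $a$ gives $h_a$. Let $s>1$, so that $r_j\leq r_{j-1}/100$. We construct analytic symplectomorphisms $h_j$, starting from the identity, with $a_jRh_j=h_jR$ and $\|h_j-h_{j-1}\|_{r_j/4}\leq e^{-N_j/10}$. Given $h_{j-1}$, put $b=h_{j-1}^{-1}a_ja_{j-1}^{-1}h_{j-1}$. Then
\[h_{j-1}^{-1}a_jRh_{j-1}=bR,\qquad\lambda(b)=0,\qquad\|b-\id\|_{r_j/2}\leq e^{-N_j/3}.\]
Theorem \ref{thm:kam}(b) gives $l$ with $bRl=lR$ and $\|l-\id\|_{r_j/4}\leq e^{-N_j/4}$. Take $h_j=h_{j-1}l$ and $h_a=\lim h_j$.
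\end{proof}

Since $g=fk$, formula \eqref{eq:c} gives for each $p\in\cP$ a two-cycle of $G^s$ with ten terms:
\begin{equation}\label{eq:zeta}
\zeta_p=[f|k]-c(f)-c(k)+c(g).
\end{equation}

\section{The Goldman form and sets of cycles of finite size}\label{sec:size}

This section proves the main technical result.

\begin{theo}\label{thm:size}
Let $1\leq s<\infty$, let $\cC$ be a set of cycles of $\Gamma^s$ of finite size, and let $U$ be a neighbourhood of the identity in $G^\infty$. There is a two-cycle $\zeta$ of $G^s$, a signed sum of ten terms with all entries in $U$, such that $\Sigma\zeta$ is not homologous in $\Gamma^s$ to any member of $\cC$.
\end{theo}

\subsection{Near-critical values}
Let $\Psi:\R^m\times\R^n\to\R^\nu$ be a polynomial map of degree at most $d_0$, of the form $\Psi(x,Y)=(x,Y,\dots)$. At each point give the tangent space the norm $\|t\|=|d\Psi(t)|$. Let $J$ be the product of the $m$ singular values of the projection $\pi$ to $\R^m$, taken with respect to this norm. All of them are at most $1$.

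\begin{lemma}\label{lem:sard}
The set $A=\{|\Psi|<\rho,\ J<\kappa\}$ satisfies
\[\vol\,\pi(A)\leq\kappa\,(2\rho\nu)^m\big(2d_0(m+n+1)\big)^{m+n}.\]
\end{lemma}

\begin{proof}
Let $W$ be the Gram matrix of $d\Psi$ and $W'$ its $n\times n$ block in the variables $Y$. Then $J^2$ is the determinant of the $m\times m$ block of $W^{-1}$, which equals $\det W'/\det W$. The polynomial
\[\Theta=(\rho^2-|\Psi|^2)(\kappa^2\det W-\det W')\]
has degree at most $d_1=2d_0(m+n+1)$. It is positive on the bounded open set $A$ and vanishes on its boundary.

For a regular value $a$ of $\partial_Y\Theta:\R^{m+n}\to\R^n$, consider the $m$-manifold $Z_a=A\cap\{\partial_Y\Theta=a\}$. Let $\Psi_I$ consist of $m$ of the components of $\Psi$. The regular points of $\Psi_I|_{Z_a}$ over a given value are non-degenerate solutions of $m+n$ polynomial equations in $m+n$ unknowns. By B\'ezout's theorem there are at most $d_1^{m+n}$ of them. Apply the area formula and sum over the at most $\nu^m$ choices of $I$. This bounds the volume of $\Psi(Z_a)$ by $(2\rho\nu)^md_1^{m+n}$. The Jacobian of $\pi$ on any tangent $m$-plane is at most $J$, so
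\[\vol\,\pi(Z_a)\leq\kappa(2\rho\nu)^md_1^{m+n}.\]

If $x\in\pi(A)$ and $a$ is small enough, depending on $x$, then $\Theta(x,Y)-a\cdot Y$ attains its maximum over the closure of the slice of $A$ at a point of the slice. Hence $x\in\pi(Z_a)$. We conclude by Fatou's lemma along regular values $a\to0$.
\end{proof}

\subsection{The type of a homology}
We begin the proof of Theorem \ref{thm:size}. Let $\cC$ have size at most $D$, and choose $M\geq1$ with
\begin{equation}\label{eq:M}
M^q>5\cdot10^{sq+1}D.
\end{equation}
Choose $R$ close to the identity, and then $j_0$ large, so that all entries of all the cycles $\zeta_p$ lie in $U$. Suppose, for a contradiction, that for every $p\in\cP$ there are $z\in\cC$ and a chain $w$ with
\begin{equation}\label{eq:homology}
\partial w=\Sigma\zeta_p-z.
\end{equation}
Choose a piece of $\cC$ containing $z$, and let $(z_i)$ be the list which carries $z$.

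Let $\cS$ be the finite set formed by the $(2,q)$-simplices which occur in $z$, in one of the ten terms of $\zeta_p\otimes\tau$, or as a face of a simplex of $w$. Let $\cE$ consist of:
\begin{itemize}
\item the edges of the simplices in $\cS$ and of the $(2,q+1)$-simplices of $w$;
\item the edges $[a]\otimes\sigma$, for all entries $a$ of $\zeta_p$ and all simplices $\sigma$ of $\tau$.
\end{itemize}
After subdividing \eqref{eq:homology} enough times, each $e\in\cE$ consists of germs of a single symplectic map $y_e$ of class $\cG^s$. We may assume that $|e|$ lies in a small closed rational cube $Q_e$, and that $y_e$ is defined near the concentric double $2Q_e$. These maps satisfy the following relations.
\begin{enumerate}[(R1)]
\item $y_e=y_{e'}$ near $|e|\cap|e'|$, if $e'$ is a face of $e$, or if both consist of germs of the same entry of $\zeta_p$.
\item $y_{\sigma_{12}}\circ y_{\sigma_{01}}=y_{\sigma_{02}}$ near $|\sigma_{01}|$, for $\sigma\in\cS$.
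\item $y_e=a$ near $|e|$, if $e$ consists of germs of $a\in\{f,g,R\}$.
\item $y_e$ agrees with some $z_i$ near each point of $|e|$, if $e=\sigma_{01}$ for a $(2,q)$-simplex $\sigma$ of $z$.
\end{enumerate}
Cover each of these compact sets by finitely many closed rational \emph{test cubes} on which the relation holds, with a single index $i$ in case (R4). Take them inside the relevant cubes $2Q_e$, and in case (R2) so small that $y_{\sigma_{01}}$ maps them into $\frac32Q_{\sigma_{12}}$. Lift all cubes and maps to $\R^q$. The relations then hold up to integer translations, which we omit from the formulas.

The \emph{type} of $p$ records:
\begin{itemize}
\item the piece of $\cC$, the numbered list of cubes $Q_e$, and the list of relations with their test cubes and integer translations;
\item rational approximations, within $1/10$, to the values of the $y_e$ at the centres of their test cubes;
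\item an integer which bounds the Gevrey constants of the $y_e$ on $2Q_e$, and also the total mass of the $(2,q)$-terms of \eqref{eq:homology} before any cancellation.
\end{itemize}
Here the mass of a term $\mu\sigma$, with $\mu\in\Q$, is $|\mu|\int|\sigma_0^*\vol|$. There are countably many types. By Baire's theorem, the parameters of some type are dense in a non-empty open set $\mathcal O\subset\cP$. We fix this type.

\subsection{The polynomial system}
Choose a point of $\mathcal O$ with only finitely many non-zero coordinates, and let $f_*,g_*$ be its maps. Let $j$ be large, and abbreviate $N_j,\eta_j,V_j,B_j$ to $N,\eta,V,B$. The dimension $m=2\dim V$ satisfies
\begin{equation}\label{eq:m}
M^qN^{sq}\leq m=O(N^{sq}).
\end{equation}
We write $A\lesssim A'$ if $|A|\leq N^CA'$ for all large $j$, where $C$ depends only on the choices made before $j$. For functions this refers to the supremum norm.

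Replacing the $j$-th coordinate of the chosen point by any $x=(u,v)\in B$ gives another point of $\mathcal O$. Its maps are
\[f^x=\phi_{\eta u}\circ f_*,\qquad g^x=\phi_{\eta v}\circ g_*.\]
So for each $x\in B$ we can choose a parameter $p(x)$ of the fixed type whose maps $f,g$ are within $\eta^{10}$ of $f^x,g^x$ in the $C^2$ norm. No measurability of this choice is needed.

Take $d=\lceil C_1N^s\rceil$ with $C_1$ large. By Lemma \ref{lem:approx}, the polynomials $\bar y_e(x)=\Pi_dy_e$ belonging to $p(x)$ are within $\eta^{10}$ of $y_e$ in $C^2(2Q_e)$. The maps $f^x,g^x$ depend holomorphically on $x$ in the complex ball of radius $4$, and their Gevrey constants are uniformly bounded as in \eqref{eq:gevrey}. On each test cube of (R3), apply $\Pi_d$ to them and truncate the Taylor series in $x$ at degree $d$. This gives polynomials $F(x),G(x)$ such that, for $x\in B$, the differences $F(x)-f^x$ and $G(x)-g^x$ and their first derivatives in $x$ are at most $\eta^{10}$ in the $C^2$ norm.

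By the definition of size we can partition $B$ into at most
\begin{equation}\label{eq:net}
\exp\big(D(10N)^{sq+1}\big)
\end{equation}
sets, on each of which the list $(z_i)$ belonging to $p(x)$ varies by at most $\eta^{10}$. Fix one such set $X$ and a point $x_0\in X$.

Let $\R^n$ be the space of tuples $Y=(Y_e)$ of polynomial maps of degree at most $d$ in each variable, with the $L^2(2Q_e)$ norms. Then $n=O(N^{sq})$. Define $P(x,Y)$ to have the components $Y_e^*\varpi-\varpi$ on $2Q_e$, together with one component on each test cube, according to its relation:
\begin{gather*}
Y_e-Y_{e'},\qquad Y_{\sigma_{12}}\circ Y_{\sigma_{01}}-Y_{\sigma_{02}},\\
Y_e-F(x),\qquad Y_e-G(x),\qquad Y_e-R,\qquad Y_e-\bar y_e(x_0).
\end{gather*}
The last expression is used for (R4). Each component is a polynomial of degree $\lesssim1$ on its cube, and is measured in $L^2$ of that cube. Thus, in orthonormal coordinates,
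\[\Psi(x,Y)=\big(x,Y,\eta^{-5}P(x,Y)\big)\]
is a polynomial map of degree $\lesssim1$ into a Euclidean space of dimension $\nu\lesssim1$. For $x\in X$ the relations give $P(x,\bar y(x))=O(\eta^{10})$. Hence $|\Psi(x,\bar y(x))|<\rho$ for a constant $\rho$.

\subsection{The Goldman form}
The symplectic structure now enters through the following estimate.

\begin{proposition}\label{pro:goldman}
For large $j$ and all $x\in X$ we have $J(x,\bar y(x))\leq\eta^{m/5}$.
\end{proposition}

\begin{proof}
We work at the point $(x,\bar y(x))$, where $x=(u,v)$. The maps $y_e,f,g,k,h_a$ are the exact ones belonging to $p(x)$.

\emph{Hamiltonians.} To a tangent vector $t=(\dot u,\dot v,\dot Y)$ associate the one-forms
\[\theta_e=\varpi(\dot Y_e,dy_e)\quad\text{on }2Q_e.\]
Let $H_e$ be the integral of $\theta_e$ along rays from the centre of the cube. Put also
\[\hat u=\eta\int_0^1\dot u\circ\phi_{\eta u}^{-\vartheta}\,d\vartheta,\qquad\hat v=\eta\int_0^1\dot v\circ\phi_{\eta v}^{-\vartheta}\,d\vartheta.\]
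The derivatives of $f^x$ and $g^x$ along $t$ are $X_{\hat u}\circ f^x$ and $X_{\hat v}\circ g^x$. To each test cube attach a \emph{defect}, listed in the same order as the components of $P$:
\begin{gather*}
H_e-H_{e'},\qquad H_{\sigma_{12}}\circ y_{\sigma_{01}}+H_{\sigma_{01}}-H_{\sigma_{02}},\\
H_e-\hat u\circ f,\qquad H_e-\hat v\circ g,\qquad H_e,\qquad H_e.
\end{gather*}
Call $t$ \emph{normalised} if each defect vanishes at the centre of its test cube. These are $c_0$ linear conditions, where $c_0$ depends only on the type. We claim that
\begin{equation}\label{eq:defects}
\text{if $t$ is normalised and }\|t\|\leq\eta^{-2},\text{ then }H_e\lesssim\eta^{-2}\text{ and all defects are}\lesssim\eta^3.
\end{equation}

Indeed, $|\dot Y|\leq\eta^{-2}$ and $|dP(t)|\leq\eta^3$. By the Markov--Nikolskii inequalities, $\|\dot Y_e\|_{C^2}\lesssim\eta^{-2}$ and the components of $dP(t)$ are $\lesssim\eta^3$ uniformly. Replacing the approximating polynomials by the exact maps in these components causes errors $\lesssim\eta^8$. The linearisation of $Y_e^*\varpi$ at $y_e$ is $d\theta_e$. So $d\theta_e\lesssim\eta^3$, and the homotopy formula gives $dH_e-\theta_e\lesssim\eta^3$. In case (R2), writing only the indices, we have
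\[\dot Y_{12}\circ y_{01}+(Dy_{12}\circ y_{01})\,\dot Y_{01}-\dot Y_{02}\lesssim\eta^3.\]
Pair this with $dy_{02}$ by means of $\varpi$. As $y_{12}$ is symplectic, the result is
\[y_{01}^*\theta_{12}+\theta_{01}-\theta_{02}\lesssim\eta^3.\]
In case (R3) for $f$ we have $\dot Y_e-X_{\hat u}\circ f\lesssim\eta^3$, so $\theta_e-d(\hat u\circ f)\lesssim\eta^3$. The same holds for $g$, and the remaining cases are immediate. Thus every defect has differential $\lesssim\eta^3$, which proves \eqref{eq:defects}.

\emph{Two tangent vectors.} Suppose that the proposition fails. Then fewer than $m/5$ singular values of $\pi$ are smaller than $\eta$. So there is a space of normalised vectors, of dimension at least $4m/5-c_0$, on which $\|t\|\leq\eta^{-1}|\pi t|$. Its image in $V\oplus V$ has codimension less than $m/4$. Since $\dim V=m/2$, the image contains both $(\psi,0)$ and $(0,\psi)$ for some unit vector $\psi\in V$. We obtain normalised vectors $t,t'$ of norm at most $\eta^{-2}$ with
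\[\pi t=(\eta^{-1}\psi,0),\qquad\pi t'=(0,\eta^{-1}\psi).\]
Let $H_e$ and $K_e$ be their Hamiltonians. Let $\psi_1$ be the function $\hat u$ of $t$, and $\psi_2$ the function $\hat v$ of $t'$. Both have mean zero and differ from $\psi$ by $\lesssim\eta$. Their derivatives of any fixed order are $\lesssim1$.

Below, $\equiv$ denotes equality of functions up to $\lesssim\eta^3$, and $\approx$ denotes equality of numbers up to $\lesssim\eta$. By \eqref{eq:defects}, the product of a defect and a Hamiltonian is $\lesssim\eta$.

\emph{The form vanishes.} Define a linear function on the span of $\cS$ by
\[\Omega(\sigma)=\int_{\Delta^q}\sigma_0^*\big((H_{\sigma_{12}}\circ y_{\sigma_{01}})\,K_{\sigma_{01}}\,\vol\big).\]
Let $\sigma$ be a $(3,q)$-simplex of $w$, and put $H_{ab}=H_{\sigma_{ab}}\circ\sigma_a$ and $K_{ab}=K_{\sigma_{ab}}\circ\sigma_a$. The forms $\sigma_a^*\vol$ all coincide. The alternating sum of $\Omega$ over the four faces is therefore
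\[\int_{\Delta^q}\big((H_{13}-H_{12}-H_{23})K_{01}-H_{23}(K_{02}-K_{01}-K_{12})\big)\,\sigma_0^*\vol,\]
and the function in this integral is $\lesssim\eta$.

Let $\sigma$ be a $(2,q+1)$-simplex of $w$. By (R1), on its faces we may use the Hamiltonians attached to the edges of $\sigma$ itself, which changes the integrands by $\lesssim\eta$. We are then integrating one closed $q$-form over the boundary of $\Delta^{q+1}$, so the result is zero.

Finally, $K_{\sigma_{01}}\equiv0$ on the simplices of $z$, by (R4). Equation \eqref{eq:homology} and the bound on the mass now give
\begin{equation}\label{eq:zero}
\Omega(\zeta_{p(x)}\otimes\tau)\approx0.
\end{equation}

\emph{The form does not vanish.} For an entry $a$ of $\zeta_{p(x)}$, the edges consisting of germs of $a$ cover $T$. By (R1) there are Borel functions $H_a,K_a$ on $T$ with $H_a\equiv H_e$ and $K_a\equiv K_e$ on $|e|$ for each such edge. For each term $[a|b]$ of the cycle, (R2) gives $H_{ab}\equiv H_a\circ b+H_b$, and likewise for $K$. With $\langle\cdot,\cdot\rangle$ the product of $L^2(T)$, we have
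\[\Omega([a|b]\otimes\tau)\approx\langle H_a\circ b,K_b\rangle.\]
By (R3) and the identity $g=fk$, we have $H_R\equiv K_R\equiv0$ and
\begin{align*}
H_f&\equiv\psi_1\circ f,&H_g&\equiv0,&H_k&\equiv-\psi_1\circ g,\\
K_f&\equiv0,&K_g&\equiv\psi_2\circ g,&K_k&\equiv\psi_2\circ g.
\end{align*}
Hence $\Omega([f|k]\otimes\tau)\approx\langle\psi_1,\psi_2\rangle\approx1$.

Let $a\in\{f,g,k\}$ and $h=h_a$, and put $I_a=\Omega(c(a)\otimes\tau)$. The three terms of \eqref{eq:c} give
\[H_a\circ Rh\equiv H_h\circ R-H_h,\qquad K_a\circ Rh\equiv K_h\circ R-K_h,\qquad I_a\approx\langle H_a\circ Rh,K_h\rangle.\]
So for any function $\chi\lesssim\eta^{-2}$ with $H_a\circ Rh\equiv\chi\circ R-\chi$ we have
\begin{equation}\label{eq:parts}
I_a\approx\langle\chi\circ R-\chi,K_h\rangle=-\langle\chi\circ R,K_h\circ R-K_h\rangle\approx-\langle\chi\circ R,K_a\circ Rh\rangle.
\end{equation}
Taking $\chi=0$ for $a=g$ and $\chi=H_h$ for $a=f$, we get $I_g\approx I_f\approx0$.

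For $a=k$, the function $\psi_1\circ gRh$ has mean zero, and its derivatives of any fixed order are $\lesssim1$ by Proposition \ref{pro:family}. As $R$ is Diophantine, Fourier series give a solution $\chi_0\lesssim1$ of $\chi_0\circ R-\chi_0=\psi_1\circ gRh$. Take $\chi=-\chi_0$ in \eqref{eq:parts} and use $\psi_2-\psi_1\lesssim\eta$:
\[I_k\approx\langle\chi_0\circ R,\chi_0\circ R-\chi_0\rangle=\tfrac12\|\chi_0\circ R-\chi_0\|^2_{L^2}=\tfrac12\|\psi_1\|^2_{L^2}\approx\tfrac12.\]
By \eqref{eq:zeta}, $\Omega(\zeta_{p(x)}\otimes\tau)\approx1-\frac12=\frac12$. For large $j$ this contradicts \eqref{eq:zero}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:size}]
By Proposition \ref{pro:goldman}, the set $X$ lies in the projection of $\{|\Psi|<\rho,\ J<2\eta^{m/5}\}$. By Lemma \ref{lem:sard} and \eqref{eq:m}, this projection has volume at most
\[\exp\big(-\tfrac15M^qN^{sq+1}+O(N^{sq}\log N)\big).\]
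The sets $X$ cover $B$, their number is bounded by \eqref{eq:net}, and $\vol B\geq m^{-m}$. Taking logarithms,
\[\big(\tfrac15M^q-10^{sq+1}D\big)N^{sq+1}\leq O(N^{sq}\log N).\]
As $N\to\infty$ this contradicts \eqref{eq:M}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Part (i) follows directly from Theorem \ref{thm:size}. For part (ii) we need the following uniformity statement, in which $[\cC]$ denotes the set of homology classes of the members of $\cC$.

\begin{lemma}\label{lem:pettis}
Let $s<\infty$ and suppose that $\iota:H_{q+2}(B\Gamma^s)\to H_{q+2}(B\Gamma^\infty)$ has countable cokernel. Then there are an integer $L$ and a neighbourhood $U$ of the identity in $G^\infty$ with the following property. If a two-cycle $\zeta$ is a signed sum of ten terms with entries in $U$, then $[\Sigma\zeta]\in\iota[\cC^s_L]$.
\end{lemma}

\begin{proof}
The group $G^\infty$ is Polish. Fix a Diophantine translation, and use Theorem \ref{thm:kam}(a) to define the chains \eqref{eq:c} for maps close to the identity with zero mean displacement. For any $a\in G^\infty$ close to the identity put
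\[a'=R_{\lambda(a)}^{-1}a,\qquad\tilde c(a)=c(a')-[R_{\lambda(a)}|a'].\]
Then $\partial\tilde c(a)=[a]-[R_{\lambda(a)}]$. For $a,b$ in a small open neighbourhood $U_0$ of the identity we get a two-cycle
\[\xi(a,b)=[a|b]-[R_{\lambda(a)}|R_{\lambda(b)}]-\tilde c(a)-\tilde c(b)+\tilde c(ab),\]
whose entries depend continuously on $(a,b)$. By hypothesis, $U_0\times U_0$ is covered by countably many sets of the form
\[A=\{(a,b):[\Sigma\xi(a,b)]\in\beta+\iota[\cC^s_{L_0}]\},\qquad\beta\in H_{q+2}(B\Gamma^\infty).\]

Each such set has the Baire property. To see this, note that a sufficiently subdivided chain is described by finitely many rational numbers, rational cubes, smooth simplices in $T$ and smooth maps on the cubes. Such descriptions range over countably many Polish spaces. Two simplices so described are equal exactly when their vertices agree and their maps agree on finite unions of rational open cubes containing the sources. This is a Borel condition, and bounds on Gevrey constants are closed conditions. Hence $A$ is the projection of a Borel set, and it has the Baire property \cite{Ke}. It follows that one of the sets $A$ is comeagre in a non-empty open set $O\subset U_0\times U_0$.

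We now move the terms of $\zeta$ into $A$. In the homogeneous bar complex, $(x_0,x_1,x_2)$ represents $[x_0^{-1}x_1|x_1^{-1}x_2]$. Given $v_0=\id$ and $v_1,v_2\in G^\infty$, subdivide each simplex of dimension at most two barycentrically, and send the barycentre of the face with index set $I$ to $x_{\min I}\,v_{|I|-1}$. This is an equivariant chain map in degrees at most two, equal to the identity in degree zero. It therefore preserves the classes of two-cycles. It replaces a term $[a|b]$ by six terms, three of each sign, of the form
\begin{equation}\label{eq:generic}
[\gamma v_1\,|\,v_1^{-1}\gamma'v_2],\qquad\gamma^{-1},\gamma'^{-1}\in\{\id,a,b,ab\}.
\end{equation}

Choose a neighbourhood $U$ of the identity and a non-empty open set $O'\subset G^\infty\times G^\infty$ such that $(\gamma v_1,v_1^{-1}\gamma'v_2)\in O$ whenever $(v_1,v_2)\in O'$ and $\gamma^{-1},\gamma'^{-1}\in U$. For fixed $\gamma,\gamma'$ this formula defines a homeomorphism of $G^\infty\times G^\infty$. So, given $\zeta$ as in the statement, a generic $(v_1,v_2)\in O'$ places all sixty pairs \eqref{eq:generic} in $A$.

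Let $\zeta'=\sum\pm[a_i|b_i]$ be the resulting cycle. Since $\partial\zeta'=0$, the terms $\tilde c$ cancel and
\[\zeta'=\sum\pm\xi(a_i,b_i)+\sum\pm[R_{\lambda(a_i)}|R_{\lambda(b_i)}].\]
The signs add up to zero, so $\beta$ cancels and the suspension of the first sum has class in $\iota[\cC^s_{60L_0}]$. The second sum is a cycle whose suspension is carried by at most $180$ translations. This gives a bound $L$ independent of $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Suppose that the cokernel is countable. Then every class of $B\Gamma^t$ of degree $q+2$ is represented by a cycle of $\Gamma^s$ plus one of countably many fixed cycles. By Example \ref{ex:bounded} these sums form a set of size at most $1$ in $\Gamma^t$. This contradicts Theorem \ref{thm:size} for the exponent $t$.

(ii) Suppose that the kernel and the cokernel are both countable, and take $L$ and $U$ from Lemma \ref{lem:pettis}. Choose one cycle in each class of the kernel. Let $\cC$ be the set of sums of one of these cycles and a member of $\cC^s_L$; it has finite size. If $\zeta$ is a two-cycle of $G^s$ which is a signed sum of ten terms with entries in $U$, then $\iota[\Sigma\zeta]\in\iota[\cC^s_L]$. So $\Sigma\zeta$ is homologous in $\Gamma^s$ to a member of $\cC$. This contradicts Theorem \ref{thm:size}.
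\end{proof}

\begin{proof}[Proof of the corollaries]
By part (ii), the relative homology of $B\Gamma^1\to B\Gamma^\infty$ is non-zero in degree $q+2$ or $q+3$. By Thom's theorem \cite{Th}, a multiple of a non-zero class is represented by a compact oriented manifold with boundary. By Haefliger's classification \cite{Ha2}, this manifold carries a smooth symplectic Haefliger structure which is analytic on the boundary. A cobordism relative to the boundary to an analytic structure would make the relative class vanish. This proves Corollary \ref{cor:smooth}.

Next apply Theorem \ref{thm:size}, with exponent $t$, to the set of all cycles of $\Gamma^1$. The resulting integral two-cycle is represented by a closed oriented surface with a flat $G^t$-bundle. For at least one component, the class of the foliated torus bundle is not in the image of $H_{q+2}(B\Gamma^1)$, and then neither is any non-zero multiple. This proves Corollary \ref{cor:gevrey}.

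Finally, suppose that $H_2(G^1)\to H_2(G^\infty)$ is bijective. Repeat the proof of Lemma \ref{lem:pettis} in group homology. In place of $\cC^1_L$ use the set of two-cycles with at most $L$ terms whose entries have Gevrey constant $L$, for $s=1$, on a fundamental cube. It follows that for some $L$ and $U$ every analytic two-cycle which is a signed sum of ten terms with entries in $U$ is homologous in $G^1$ to a member of this set. The suspensions of its members form a set of finite size, contrary to Theorem \ref{thm:size}. This proves Corollary \ref{cor:groups}.
\end{proof}

\begin{remark}\label{rem:limits} (Limits of the method)
Proposition \ref{pro:goldman} uses the invariant product $\int HK\,\vol$ of Hamiltonians. The Lie algebra of all vector fields has no such product, so the argument does not apply to foliations without transverse structure. Also, the entropy of a smooth homology has no bound comparable to Lemma \ref{lem:approx}. This is why the case $t=\infty$ is proved indirectly and yields an alternative.
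\end{remark}

\end{document}
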